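\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}\newcommand{\cX}{\mathcal X}\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}\newcommand{\cJ}{\mathcal J}\newcommand{\cE}{\mathcal E}
\newcommand{\ve}{\varepsilon}\newcommand{\na}{\nabla}\newcommand{\p}{\partial}
\newcommand{\lx}{\langle x\rangle}\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\newcommand{\fe}{\mathfrak e}\newcommand{\fn}{\mathfrak n}\newcommand{\fq}{\mathfrak q}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1.} }{\hfill$\square$\par\medskip}

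\begin{document}

\begin{center}
{\Large\bf Critical stochastic nonlinear Schr\"odinger equations:\\[2pt]
rough noise, and scattering under large persistent noise}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\small{\bf Abstract.}
We consider the defocusing Schr\"odinger equation with linear multiplicative noise, at the mass-critical power for $d\ge1$ and at the energy-critical power for $d\ge3$. We prove global well-posedness when the noise coefficients are merely bounded, with gradients in $L^d+L^\infty$ in the energy-critical case. For time-independent, spatially localized coefficients, we prove that every solution has finite Strichartz norms on the whole half-line and scatters almost surely. The data and the noise may be arbitrarily large, and the noise need not be conservative. Scattering under noise that does not decay in time was previously known for small noise, in the three-dimensional mass-critical case.}
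\end{quote}

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq}
 i\,dX=\Delta X\,dt-F(X)\,dt-i\mu X\,dt+i\sum_{k=1}^N XG_k\,d\beta_k,\qquad X(0)=X_0,
\end{equation}
on $\R^d$. Here $F(X)=|X|^{\alpha-1}X$, the $\beta_k$ are independent real Brownian motions on a filtered probability space satisfying the usual conditions, the $G_k$ are complex-valued, and
\[
 2\mu=\sigma^2:=\sum_k|G_k|^2 .
\]
An index $m$, the regularity of $X_0\in H^m$, distinguishes the two critical cases:
\[
 m=0,\ \ \alpha=1+\tfrac4d,\ \ d\ge1\ \text{(mass-critical)};\qquad
 m=1,\ \ \alpha=1+\tfrac4{d-2},\ \ d\ge3\ \text{(energy-critical)}.
\]
The noise is \emph{conservative} if all $\Re G_k$ vanish, and then the mass $|X|_2^2$ is constant. In general the mass is a martingale, as in models of continuous quantum measurement \cite{BG}.

Without noise, all solutions are global and scatter. This is due to Dodson \cite{D} for $m=0$. For $m=1$ it is due to Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}, Ryckman and Visan \cite{RV} and Visan \cite{V}, after the radial result of Bourgain \cite{B}.

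With noise, the subcritical theory was developed in \cite{BD,BRZ,BM,Ho,SW}. At the critical powers, Fan and Xu \cite{FX} proved global well-posedness for $m=0$, $d=1$, and Oh and Okamoto \cite{OO} treated additive noise. Our starting point is the theorem of Zhang \cite{Z}, which gives global well-posedness of \eqref{eq} in both critical cases for $G_k=g_k(t)\phi_k(x)$, where $\phi_k$ is smooth and all its derivatives are $o(|x|^{-2})$. (For $m=1$, $d>6$, the 2018 preprint also assumes an a priori energy bound; the abstract of the journal version mentions no such restriction.) More recently, Millet and Roudenko \cite{MR} studied the local energy-critical theory, and Liu, Xu, Yang and Zhang \cite{LXYZ} solved the case $m=1$, $d=3$ for conservative jump noise with bounded Lipschitz profiles. Sauerbrey and van Winden \cite{SW} reached rough coefficients for all energy-subcritical powers, and left even local well-posedness at the critical power open in their setting.

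Less is known about large times. The scattering theorems of \cite{HRZ,Z,LXYZ} require $g_k\in L^2(\R_+)$, so that the noise eventually dies out. Fan and Zhao \cite{FZ} allowed any negative power of $t$ for $m=0$, $d=3$. To our knowledge, the only scattering result for \eqref{eq} with time-independent localized noise is that of Fan, Xu and Zhao \cite{FXZ}. They take $m=0$, $d=3$ and one conservative Schwartz coefficient, which must be small in terms of the mass. They point out that their perturbative argument does not apply to large noise.

We improve the main theorem of \cite{Z} in two ways. First, we remove smoothness and asymptotic flatness of the noise, in all dimensions. Second, and mainly, for time-independent localized noise we extend its space-time bounds from bounded intervals to $[0,\infty)$ and prove scattering. This holds with no smallness assumption, in both critical cases and in all dimensions.

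\medskip\noindent{\bf Notation.}
Let $A=-i\Delta$, $S(t)=e^{tA}$, $2^*=\frac{2d}{d-2}$, $\lx=(1+|x|^2)^{1/2}$ and $w=\lx^{-2}$. The $L^2$ norm and inner product are $|\cdot|_2$ and $\la\cdot,\cdot\ra$. Fix a smooth radial nonincreasing function $\varphi$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $P_{\le\nu}$ be the multiplier with symbol $\varphi(\xi/\nu)$, and $P_{>\nu}=1-P_{\le\nu}$. A Strichartz pair $(\rho,\gamma)$ satisfies $\frac2\gamma=d(\frac12-\frac1\rho)$, $\gamma\ge2$ and, in this paper, $2\le\rho<\infty$.

For a time interval $I$ and $q=2+\frac4d$, put
\[
 V(I)=L^q(I\times\R^d),\qquad V'(I)=L^{q'}(I\times\R^d),\qquad Z(I)=L^{(\alpha-1)(d+2)/2}(I\times\R^d).
\]
If $m=0$, then $Z=V$, and we set $\cW=V$, $\cN=V'$. If $m=1$, we set $\|u\|_\cW=\|u\|_Z+\|u\|_V+\|\na u\|_V$ and $\|g\|_\cN=\|g\|_{V'}+\|\na g\|_{V'}$. Finally,
\[
 \|u\|_{\cL(I)}=\|wu\|_{L^2(I;H^{1/2})},\qquad \|f\|_{\cL'(I)}=\|w^{-1}f\|_{L^2(I;H^{-1/2})},\qquad \cX=V\cap\cL .
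\]

\section{Formulations of main results}

\begin{definition}\rm
An $H^m$-solution of \eqref{eq} is an adapted process with paths in $C([0,T];H^m)\cap\cW(0,T)$ for every $T$, which satisfies the mild form, with respect to $S(t)$, of
\[
 dX=(AX+iF(X)-\mu X)\,dt+\sum_kG_kX\,d\beta_k,\qquad X(0)=X_0 .
\]
\end{definition}

\begin{itemize}
\item[(H0)] $N\le\infty$ and the fields $G_k(t,x)$ are predictable. For every $T$ there is a constant $C_T$ such that, a.s.\ for $t\le T$, $\|\sigma(t)\|_{L^\infty}\le C_T$ and, if $m=1$, $\|(\sum_k|\na G_k(t)|^2)^{1/2}\|_{L^d+L^\infty}\le C_T$.
\end{itemize}

\begin{theorem}[Global well-posedness]\label{T1}
Assume (H0) and let $m\in\{0,1\}$. For every $X_0\in H^m$, equation \eqref{eq} has a unique $H^m$-solution. For all $T,p<\infty$ we have $\E\sup_{t\le T}|X(t)|_{H^m}^p<\infty$, and almost surely, for every Strichartz pair,
\[
 X\in L^\gamma(0,T;W^{m,\rho}),\qquad \lx^{-1}X\in L^2(0,T;H^{m+1/2}).
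\]
\end{theorem}

\begin{itemize}
\item[(H1)] $N<\infty$. The $G_k\in C^2(\R^d;\mathbb C)$ are deterministic, independent of $t$ and not all zero, and $|G_k|+|\na G_k|+|\na^2G_k|\lesssim\lx^{-4}$.
\end{itemize}

\begin{theorem}[Global bounds and scattering]\label{T2}
Assume (H1), and let $m\in\{0,1\}$ and $X_0\in H^m$. Almost surely, $X\in L^\gamma(\R_+;W^{m,\rho})$ for every Strichartz pair, and there is $X_+\in H^m$ such that
\[
 |X(t)-e^{-it\Delta}X_+|_{H^m}\to0\qquad(t\to\infty).
\]
If $m=0$, then for every $M\ge|X_0|_2^2$, $M>0$, there are $c_M,C_M>0$, depending only on $M$ and the $G_k$, such that
\begin{equation}\label{tail}
 \PP\big(\|X\|_{V(\R_+)}^q>\lambda\big)\le C_Me^{-c_M\lambda}+|X_0|_2^2/M\qquad(\lambda>0).
\end{equation}
For conservative noise the last term can be omitted.
\end{theorem}

\begin{remark}\rm
Some spatial decay is necessary in Theorem \ref{T2}. If $N=1$ and $G_1\equiv i$, then $X$ is $e^{i\beta_1}$ times a deterministic solution, and it does not scatter unless $X_0=0$. We do not determine the optimal decay rate. We also do not treat general time-dependent coefficients, so Theorem \ref{T2} complements, and does not contain, the scattering theorems of \cite{HRZ,Z}.
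\end{remark}

\begin{remark}\rm
Proposition \ref{Plin} and Lemmas \ref{Lstoch}, \ref{Ldamp} also give $\E\|X\|^2_{L^\gamma(\R_+;L^\rho)}\lesssim|X_0|_2^2$ for the linear equation, under (H1) and for all $d\ge1$. This includes the endpoint $\gamma=2$, $d\ge3$. The linear estimate of \cite{FXZ} is for small noise and $d=3$, and excludes the endpoint.
\end{remark}

Theorem \ref{T1} is proved by comparison with the deterministic equation, as in \cite{FX,OO,Z}. Delaying the noise terms lets us avoid the truncation problem raised in \cite{SW}. Theorem \ref{T2} has three ingredients.

The first is a linear estimate without smallness. As in \cite{FZ,FXZ}, we expand around the damped propagator $e^{t(A-\mu)}$. The terms are those of the quantum jump expansion of a Lindblad equation \cite{Da}, whose scattering theory at small coupling is studied in \cite{FFFS}. We show by compactness that they decay geometrically at every coupling.

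The second ingredient treats $m=0$. The solution obeys a uniform space-time bound as long as it is weakly small. When it ceases to be so, the Brownian motions stay small for a long time with positive probability, and a fixed amount of mass is then radiated or absorbed. This can be repeated only a bounded number of times.

The third ingredient treats $m=1$. The Morawetz identity \cite{LS} bounds the local energy by the square root of the energy, while the noise increases the energy at most linearly in the local energy. The two inequalities close, whatever the size of the noise, once a force term due to complex coefficients is controlled.

Section \ref{Spre} collects known estimates and Section \ref{Ssta} contains the stability lemmas. Theorem \ref{T1} is proved in Section \ref{Sgwp}, the linear estimates in Section \ref{Slin}, and Theorem \ref{T2} in Section \ref{Ssca}. A deterministic argument for $d=1$ is given in the Appendix.

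\section{Preliminaries}\label{Spre}

\subsection{Strichartz and local smoothing estimates}

We use the Strichartz estimates, including the endpoint \cite{KT}, and the smoothing estimates (see \cite{KPV}), valid for all $d\ge1$:
\begin{equation}\label{sm}
 \|\lx^{-1}|\na|^{\frac12}S(t)\phi\|_{L^2_{t,x}}\lesssim|\phi|_2,\qquad
 \Big\|\lx^{-1}\na\!\int_0^tS(t-s)f\,ds\Big\|_{L^2_{t,x}}\lesssim\|\lx f\|_{L^2_{t,x}}.
\end{equation}
We need three consequences:
\begin{align}
 \|wS(t)P_{>\nu}\phi\|_{L^2_{t,x}}&\lesssim\nu^{-1/2}|\phi|_2&&(\nu>0),\label{hi}\\
 \|S(t)P_{\le\nu}\phi\|_{\cL}&\lesssim\nu^{1/2}|\phi|_2&&(d=1,\ \phi\text{ odd},\ \nu\le1),\label{odd}\\
 \|S(t)\phi\|_{\cL}&\lesssim|\phi|_2&&(d\ge2).\label{d2}
\end{align}
For \eqref{odd}, use Hardy's inequality $|wh|_2\lesssim|\lx^{-1}h'|_2$ for $h(0)=0$. For the low frequencies in \eqref{d2}, use the endpoint Strichartz estimate if $d\ge3$. If $d=2$, use $\sup_x\|S(t)\phi(x)\|_{L^2_t}\lesssim|\phi|_2$, which is Plancherel's theorem in $t$.

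\begin{lemma}\label{Lfree}
Let $\p_tu=(A-Q)u+g+f$ on $[0,T]$ with $Q\in L^\infty(\R^d)$. Put $\fn=|u(0)|_2+\|g\|_{V'}+\|f\|_{\cL'}$, and let $(\rho,\gamma)$ be a Strichartz pair with $\gamma>2$.

(i) If $Q=0$, then $\|P_{>1}u\|_{\cL\cap L^\gamma L^\rho}+\|\lx^{-1}\na P_{\le1}u\|_{L^2_{t,x}}\lesssim\fn$, uniformly in $T$.

(ii) If $Q=0$, and either $d\ge2$ or $f$ is odd in $x$, then $\|u\|_{L^\gamma L^\rho}\lesssim\fn$, uniformly in $T$.

(iii) In all cases, $\|u\|_{L^\infty L^2\cap\cX}\le C(T,Q)\,\fn$.
\end{lemma}

\begin{pf}
The contribution of $f$ to the $L^2_t$ norms in (i) is bounded by the second estimate in \eqref{sm}, since smooth multipliers of order zero are bounded on weighted $L^2$ spaces. All other terms in (i) and (ii) follow from the homogeneous estimates, their duals, and the Christ--Kiselev lemma \cite{CK}. For (iii), use (i), the bounds $\|P_{\le1}f\|_{L^1L^2}\lesssim T^{1/2}\|f\|_{\cL'}$ and $\|P_{\le1}u\|_\cL\lesssim T^{1/2}\|u\|_{L^\infty L^2}$, and Gronwall's inequality for the term $Qu\in L^1L^2$.
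\end{pf}

\subsection{Stochastic convolutions}

\begin{lemma}\label{Lstoch}
Let $U$ be a contraction semigroup on $H^m$. Let $\mathcal Y$ be a Lebesgue or Sobolev space-time space with exponents in $[2,\infty)$, or a local smoothing space, such that $\|U(t)\phi\|_{\mathcal Y}\lesssim|\phi|_{H^m}$. Then for predictable $h_k$ and $2\le p<\infty$,
\[
 \E\Big\|\sum_k\int_0^tU(t-s)h_k\,d\beta_k\Big\|_{\mathcal Y\cap L^\infty H^m}^p\lesssim\E\Big(\int\sum_k|h_k|_{H^m}^2\,ds\Big)^{p/2}.
\]
\end{lemma}

The bound in $\mathcal Y$ is the argument of \cite{BM}: apply Burkholder's inequality in the martingale type 2 space $\mathcal Y$ to the integrands $1_{\{\cdot>s\}}U(\cdot-s)h_k(s)$. The bound in $L^\infty H^m$ is the maximal inequality for contraction semigroups \cite{HS}.

\subsection{The deterministic equation}

H\"older's inequality gives
\begin{equation}\label{nl}
 \|F(u)\|_\cN\lesssim\|u\|_Z^{\alpha-1}\|u\|_\cW,\qquad
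 \|F(u)-F(v)\|_{V'}\lesssim(\|u\|_Z+\|v\|_Z)^{\alpha-1}\|u-v\|_V .
\end{equation}
Since $F'$ is locally H\"older continuous, $F:\cW\to\cN$ is H\"older continuous on bounded sets. If $m=1$, then $F:Z\to L^2_{t,x}$ is continuous.

\begin{theorem}\label{Tdet}
(i) {\rm\cite{D,CKSTT,RV,V}} If $|u(0)|_{H^m}\le E$, the solution of $\p_tu=Au+iF(u)$ is global and $\|u\|_{Z(\R)}\le L_*(E)$.

(ii) {\rm\cite{TV,TVZ}, \cite[Section 3]{KV}} For every $K$ there is $\ve>0$ with the following property. If $\p_tv=Av+iF(v)+e$ on $I=[t_0,t_1]$, $\|v\|_{L^\infty H^m\cap Z}\le K$ and $\|e\|_\cN\le\ve$, then the exact solution with $u(t_0)=v(t_0)$ satisfies $\|u-v\|_{Z(I)}\le1$.
\end{theorem}

\section{Stability}\label{Ssta}

\begin{lemma}\label{Llip}
Let $U$ be a semigroup with $\|\int_0^tU(t-s)g\,ds\|_{V(I)}\le C_U\|g\|_{V'(I)}$, $I=[0,T]$. Let $u_j\in V(I)$ satisfy $u_j=\Psi_j+i\int_0^tU(t-s)F(u_j)\,ds$ and $\|u_j\|_{Z(I)}\le K$, $j=1,2$. Then
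\[
 \|u_1-u_2\|_V+\|F(u_1)-F(u_2)\|_{V'}\le C(K,C_U)\|\Psi_1-\Psi_2\|_V .
\]
\end{lemma}

\begin{pf}
Split $I$ into $C(K,C_U)$ intervals $[t_l,t_{l+1}]$ on which both $Z$ norms are small. By \eqref{nl}, $\|u_1-u_2\|_{V(t_l,t_{l+1})}\le2\|\Psi_1-\Psi_2\|_V+C\|u_1-u_2\|_{V(0,t_l)}$. Now induct on $l$.
\end{pf}

\begin{lemma}\label{Lforce}
For every $E$ there are $\delta(E),L(E)>0$ with the following property. Let $u\in\cW(t_0,t_1)$ satisfy
\[
 u(t)=S(t-t_0)u_0+i\int_{t_0}^tS(t-s)F(u)\,ds+\Psi(t),\qquad|u_0|_{H^m}\le E,\quad\|\Psi\|_\cW\le\delta(E).
\]
Then $\|u\|_{\cW(t_0,t_1)}\le L(E)$.
\end{lemma}

\begin{pf}
The function $v=u-\Psi$ solves the equation of Theorem \ref{Tdet}(ii) with $e=i(F(v+\Psi)-F(v))$. By subdivision, \eqref{nl} and the Strichartz estimates, the bounds $\|v\|_Z\le L_*(E)+1$ and $\|e\|_\cN\le1$ on $[t_0,t]$ imply $\|v\|_{\cW(t_0,t)}\le L_1$, for some $L_1=L_1(E)$.

Suppose $\|v\|_{\cW(t_0,t)}=L_1+1$ for some $t$. Then $\|v\|_{L^\infty(t_0,t;H^m)}\le C(E)$, and $\|e\|_{\cN(t_0,t)}$ is as small as we wish if $\delta$ is small. Theorem \ref{Tdet} gives $\|v\|_{Z(t_0,t)}\le L_*(E)+1$, hence $\|v\|_{\cW(t_0,t)}\le L_1$. This contradiction proves the lemma.
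\end{pf}

Next let $\tau\le\infty$ be a stopping time. Let $X$ be adapted, locally in $CH^m\cap\cW$ on $[0,\tau)$, and a mild solution of
\begin{equation}\label{gen}
 dX=(AX+iF(X)+g)\,dt+\sum_kh_k\,d\beta_k
\end{equation}
with predictable $g,h_k$. Let $\mathcal G$ be $L^1_tH^m$ or, if $d\ge3$, $L^2_tW^{m,2d/(d+2)}$.

\begin{proposition}\label{Papr}
For all $K,\ve>0$ there is $L=L(K,\ve)$ such that, with norms taken over $[0,\tau)$,
\[
 \PP\big(\|X\|_{L^\infty H^m}+\|g\|_{\mathcal G}+\|h\|_{L^2_t\ell^2H^m}\le K,\ \ \|X\|_\cW>L\big)\le\ve .
\]
\end{proposition}

\begin{pf}
Let $\kappa\in(0,1)$ and $\tau_0=0$. Let $\tau_j$ be the minimum of $\tau$ and the first time at which the norm of $g$ or of $h$, counted from $\tau_{j-1}$, reaches $\kappa$. On the event in question, $\tau_n=\tau$ for a deterministic $n\le C(K)\kappa^{-2}$. Put
\[
 \Psi_j(t)=\int_0^tS(t-s)1_{(\tau_{j-1},\tau_j]}(s)\Big(g\,ds+\sum_kh_k\,d\beta_k\Big).
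\]
The Strichartz estimates and Lemma \ref{Lstoch} give $\E\|\Psi_j\|_\cW^4\lesssim\kappa^4$. So $\max_{j\le n}\|\Psi_j\|_\cW\le\delta(K)$ outside a set of probability $C(K)\kappa^2$, which is at most $\ve$ for small $\kappa$. Apply Lemma \ref{Lforce} on compact subintervals of each $[\tau_{j-1},\tau_j)$, and take $L=nL(K)$.
\end{pf}

\section{Global well-posedness}\label{Sgwp}

For $m=1$ let $H(u)=\frac12|\na u|_2^2+\frac1{2^*}\int|u|^{2^*}$. This is a $C^2$ functional on $H^1$ in every dimension $d\ge3$. The next proof uses Strichartz norms to justify an energy identity, as Ozawa \cite{Oz} does in the deterministic setting.

\begin{lemma}\label{Lito}
Let $X$ solve \eqref{gen} with $g\in L^1_{loc}H^m$ and $h\in L^2_{loc}\ell^2H^m$. Let $\cE=|\cdot|_2^2$ or, if $m=1$, $\cE=H$. Then
\[
 d\cE(X)=\Big(\cE'(X)g+\frac12\sum_k\cE''(X)(h_k,h_k)\Big)dt+\sum_k\cE'(X)h_k\,d\beta_k .
\]
\end{lemma}

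\begin{pf}
Apply It\^o's formula to the $H^m$-valued semimartingale $X_\nu=P_{\le\nu}X$. The terms containing $g$ and $h$ converge as $\nu\to\infty$ by dominated convergence. Since $\cE'(X_\nu)(AX_\nu+iF(X_\nu))=0$, the remaining term is $\int\cE'(X_\nu)(ir_\nu)\,dt$, where $r_\nu=P_{\le\nu}F(X)-F(X_\nu)$. For the mass it is at most $2\|X_\nu\|_V\|r_\nu\|_{V'}$. For $H$ it is at most
\[
 \|\na X_\nu\|_V\|\na r_\nu\|_{V'}+\|F(X_\nu)\|_{L^2_{t,x}}\|r_\nu\|_{L^2_{t,x}} .
\]
Both bounds tend to $0$ pathwise, because $X_\nu\to X$ in $\cW$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{T1}]
Fix $T$. By (H0) and Sobolev's inequality, $|\mu u|_{H^s}^2+\sum_k|G_ku|_{H^s}^2\lesssim|u|_{H^s}^2$ for $s=0,m$.

{\bf Step 1.} Let $t_j=j/n$. For $t_j\le t<t_{j+1}$, put $\tilde X^n(t)=S(t-t_j)X^n(t_j)$ if $m=0$, and $\tilde X^n(t)=X^n(t_j)$ if $m=1$. We solve \eqref{gen} for $X^n$ with $X^n(0)=X_0$, $g=-\mu\tilde X^n$ and $h_k=G_k\tilde X^n$.

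On each step the convolution $\Psi$ of the forcing terms is a known adapted process in $CH^m\cap\cW$. The equation $\p_tv=Av+iF(v+\Psi)$ for $v=X^n-\Psi$ is solved locally and pathwise by contraction in a small ball of $\cW$ with the metric of $V$, as in \cite{CW}. The solution is adapted and continues as long as its $\cW$ norm is finite.

Let $\cE=|\cdot|_2^2+mH$ and $\cE_*(t)=\sup_{s\le t}\cE(X^n(s))$, so that $\cE(\tilde X^n)\le\cE_*$. In Lemma \ref{Lito} the drift is $O(\cE_*)$ and the quadratic variation has density $O(\cE_*^2)$. For the potential energy this follows from $\int|X^n|^{2^*-l}|\tilde X^n|^l\lesssim\cE_*$, $l=1,2$. The Burkholder and Gronwall inequalities give
\begin{equation}\label{mom}
 \E\,\cE_*^p\le C(p,T)
\end{equation}
up to the minimum of $T$ and the lifetime, uniformly in $n$. By Proposition \ref{Papr}, $X^n$ exists on $[0,T]$ and the variables $\|X^n\|_{\cW(0,T)}$ are tight.

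{\bf Step 2.} Let $\tau^n$ be the minimum of $T$ and the first time when $\|X^n\|_{\cW(0,t)}+|X^n(t)|_{H^m}\ge K$. Then $\sup_n\PP(\tau^n<T)\to0$ as $K\to\infty$. Duhamel's formula on each step gives
\[
 \E\int_0^{\tau^n}|X^n-\tilde X^n|_2^2\,dt\le C_K/n .
\]
Here we used $\sum_j\|F\|_{V'(t_j,t_{j+1})}^2\le\|F\|_{V'}^2$ and, for $m=1$, $|(S(t)-1)u|_2\lesssim t^{1/2}|u|_{H^1}$. Let $\tau=\tau^n\wedge\tau^{n'}$ and $D(t)=\E\|X^n-X^{n'}\|^2_{(L^\infty L^2\cap V)(0,t\wedge\tau)}$. Lemmas \ref{Llip} and \ref{Lstoch} give
\[
 D(t)\le C_K\E\int_0^{t\wedge\tau}|\tilde X^n-\tilde X^{n'}|_2^2\,ds\le C_K\Big(\int_0^tD(s)\,ds+\frac1n+\frac1{n'}\Big).
\]
Thus $X^n$ converges in probability in $C([0,T];L^2)\cap V(0,T)$ to an adapted process $X$. By lower semicontinuity, $X\in\cW(0,T)$ a.s.\ and $X$ satisfies \eqref{mom}. By \eqref{nl}, $X$ solves \eqref{eq}.

Since $F(X)\in\cN$, continuity in $H^m$ and the stated space-time bounds follow from the Strichartz estimates, \eqref{sm}, the Christ--Kiselev lemma and Lemma \ref{Lstoch}. The Gronwall argument above, applied to two solutions, proves uniqueness.
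\end{pf}

For $m=0$ the same argument gives continuity in probability with respect to $X_0$. So under (H1) the solutions form a strong Markov process in $L^2$. Also, by Lemma \ref{Lito},
\begin{equation}\label{mass}
 d|X|_2^2=2\sum_ky_k\,d\beta_k,\quad y_k=\int\Re G_k\,|X|^2dx,\qquad\text{hence}\quad\PP\big(\sup_t|X(t)|_2^2\ge M\big)\le\frac{|X_0|_2^2}M .
\end{equation}

\section{Global-in-time linear estimates}\label{Slin}

From now on (H1) is assumed, and constants may depend on the $G_k$.

\subsection{The damped propagator}

Let $\hat\mu=\sum_k(\Re G_k)G_k$. Both $Q=\mu$ and $Q=\hat\mu$ satisfy $\Re Q\ge0$ and $|Q|\lesssim w\sqrt{\Re Q}$. Write $U_Q(t)=e^{t(A-Q)}$ and $U=U_\mu$.

For $d=1$, fix a smooth nondecreasing $\chi_0$, equal to $0$ for $x\le0$ and to $1$ for $x\ge1$, and define
\[
 \cJ_\pm u(x)=\chi_0(x)u(\pm x)-\chi_0(-x)u(\mp x).
\]
These functions are odd, and equal $u(\pm x)$ for $x\ge1$. If $\p_tu=(A-Q)u+g$, then
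\begin{equation}\label{J}
 \p_t\cJ_\pm u=A\cJ_\pm u+\cJ_\pm g+f_\pm,\qquad f_\pm\text{ odd},\quad\|f_\pm\|_{\cL'}\lesssim\|u\|_\cL,
\end{equation}
because $[\cJ_\pm,A]$ is of first order with compactly supported coefficients.

\begin{lemma}\label{Ldamp}
Let $Q\in\{\mu,\hat\mu\}$, $Q\not\equiv0$, and $\p_tu=(A-Q)u+g$ on $[0,T]$. For every Strichartz pair, uniformly in $T$,
\[
 \|u\|_{L^\infty L^2\cap\cL\cap L^\gamma L^\rho}\lesssim|u(0)|_2+\|g\|_{V'} .
\]
Moreover, $S(-t)U_Q(t)\phi$ converges in $L^2$ as $t\to\infty$, for every $\phi\in L^2$.
\end{lemma}

\begin{pf}
Let $\fn=|u(0)|_2+\|g\|_{V'}+\|u\|_{L^\infty L^2}+\|\sqrt{\Re Q}\,u\|_{L^2_{t,x}}$. The mass identity gives $\fn^2\lesssim(|u(0)|_2+\|g\|_{V'})^2+\|g\|_{V'}\|u\|_V$. Since $V$ is one of the Strichartz spaces, it suffices to prove $\|u\|_{\cL\cap L^\gamma L^\rho}\lesssim\fn$.

We have $\|w^{-1}Qu\|_{L^2_{t,x}}\lesssim\fn$, so Lemma \ref{Lfree}(i) applies with $f=-Qu$. If $d\ge3$, then $\|Qu\|_{L^2L^{2d/(d+2)}}\lesssim\fn$. The Strichartz estimates then bound all the norms $L^\gamma L^\rho$, and with them $\|P_{\le1}u\|_\cL$.

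If $d\le2$, choose a ball $B$ on which $\Re Q$ is bounded below. The Hardy--Poincar\'e inequality
\[
 |wh|_2\lesssim|\lx^{-1}\na h|_2+\|h\|_{L^2(B)},
\]
applied to $h=P_{\le1}u=u-P_{>1}u$, gives $\|u\|_\cL\lesssim\fn$. For $d=2$, Lemma \ref{Lfree}(ii) completes the bound. For $d=1$, it controls the region $|x|\ge1$ through \eqref{J}. On $|x|\le1$, the part $P_{>1}u$ is already controlled, and $P_{\le1}u$ is $O(\fn)$ in both $L^2_tL^\infty_x$ and $L^\infty_{t,x}$.

For $d\ge2$ the convergence follows from the dual of \eqref{d2}. For $d=1$, the dual of \eqref{hi} shows that $P_{>\nu}S(-t)U_Q(t)\phi$ converges for every $\nu$. If $\phi=(A-Q)\psi$ with $\psi\in H^2$, then $U_Q(t)\phi=(A-Q)U_Q(t)\psi$, and Bernstein's inequality gives
\[
 \sup_t|P_{\le\nu}U_Q(t)\phi|_2\lesssim(\nu^2+\nu^{1/2})|\psi|_2 .
\]
Such $\phi$ are dense: $(A-Q)^*\psi=0$ implies $\sqrt{\Re Q}\,\psi=0$, hence $A\psi=0$ and $\psi=0$.
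\end{pf}

\subsection{The stochastic equation}

Let $\mathcal D=\{\psi:\hat\psi\in C_c^\infty(\R^d\setminus\{0\})\}$, a dense subspace of $L^2$. For $\psi\in\mathcal D$, by \eqref{hi},
\[
 \theta_\psi(T):=\|S(t)\psi\|_{V(T,\infty)}+\|wS(t)\psi\|_{L^2((T,\infty)\times\R^d)}\to0\qquad(T\to\infty).
\]
For a bounded operator $B\ge0$ on $L^2$, define $\mathcal TB$ by
\[
 \la(\mathcal TB)\phi,\phi\ra=\int_0^\infty\sum_k\la BG_kU(t)\phi,G_kU(t)\phi\ra\,dt,
\]
and let $B_n=\mathcal T^n(1)$. Since $\frac d{dt}|U(t)\phi|_2^2=-|\sigma U(t)\phi|_2^2$, we have $1=B_0\ge B_1\ge B_2\ge\dots\ge0$ and
\begin{equation}\label{rec}
 \la(1-B_{n+1})\phi,\phi\ra=\lim_{t\to\infty}|U(t)\phi|_2^2+\int_0^\infty\sum_k|(1-B_n)^{1/2}G_kU(t)\phi|_2^2\,dt .
\end{equation}

\begin{proposition}\label{Plin}
(i) The norms $\|B_n\|$ decay geometrically. The operator $\mathsf B=\sum_{n\ge0}B_n\ge1$ satisfies
\begin{equation}\label{lyap}
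 2\Re\la\mathsf B(A-\mu)\phi,\phi\ra+\sum_k\la\mathsf BG_k\phi,G_k\phi\ra=-|\sigma\phi|_2^2\qquad(\phi\in H^2).
\end{equation}
(ii) Let $X,Y$ be predictable and $X=Y+\sum_k\int_0^tU(t-s)G_kX\,d\beta_k$ up to a stopping time $\tau$. Then $\E\int_0^\tau|\sigma X|_2^2\,dt\lesssim\E\int_0^\tau|\sigma Y|_2^2\,dt$, provided the left side is finite.
\end{proposition}

\begin{pf}
{\bf Step 1: compactness.} The function $y=U(t)\phi-S(t)\phi$ satisfies $\frac d{dt}|y|_2^2=-|\sigma y|_2^2-\Re\la\sigma y,\sigma S(t)\phi\ra$ and $y(0)=0$. Hence
\[
 |B_1^{1/2}\phi|_2=\|\sigma U(t)\phi\|_{L^2(\R_+\times\R^d)}\le2\|\sigma S(t)\phi\|_{L^2(\R_+\times\R^d)} .
\]
By \eqref{hi}, $\|B_1^{1/2}P_{>\nu}\|\lesssim\nu^{-1/2}$. So $B_1G$ is compact whenever $G$ is a bounded function vanishing at infinity. Also $B_1^{1/2}S(T)\phi\to0$ as $T\to\infty$, first for $\phi\in\mathcal D$ and then for all $\phi$.

{\bf Step 2: the space $\mathcal K=\bigcap_n\ker(1-B_n)$ is trivial.} By \eqref{rec}, $\phi\in\mathcal K$ if and only if $U(t)\phi\to0$ and $G_kU(t)\phi\in\mathcal K$ for all $t\ge0$ and all $k$. So $\mathcal K$ is invariant under $U(t)$ and under each $G_k$.

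On $\mathcal K$ we have $G_k=B_1G_k$, so $G_k|_{\mathcal K}$ is compact. It is hyponormal, being the restriction of a normal operator to an invariant subspace. A compact hyponormal operator is normal \cite{An}. If $\Pi$ is the projection onto $\mathcal K$, we get $|\Pi\bar G_k\phi|_2=|G_k\phi|_2=|\bar G_k\phi|_2$ for $\phi\in\mathcal K$. Thus $\mathcal K$ is invariant under $\bar G_k$, hence under $\mu$, and hence, by the Dyson series, under $S(T)$ for $T\ge0$. For $\phi\in\mathcal K$ this gives $|\phi|_2=|B_1^{1/2}S(T)\phi|_2\to0$.

{\bf Step 3: $\|B_n\|<1$ for some $n$.} Otherwise there are unit vectors $\phi_n$, $n\ge2$, for which \eqref{rec} is at most $1/n$. Then $\int|\sigma U(t)\phi_n|_2^2\,dt\ge\frac12$, while $\int|wU(t)\phi_n|_2^2\,dt\le C$ by Lemma \ref{Ldamp}. Put $\tilde G_k=G_k/w$. For a suitable $t$, a multiple $z_n$ of $wU(t)\phi_n$ therefore satisfies
\[
 \sum_k|\tilde G_kz_n|_2^2=1,\qquad|z_n|_2^2+n\sum_k|(1-B_n)^{1/2}\tilde G_kz_n|_2^2\le C' .
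\]
Along a subsequence, $z_n\rightharpoonup z$. By monotonicity of $B_n$, $(1-B_j)\tilde G_kz_n\to0$ for each $j$. So $\tilde G_kz\in\mathcal K=\{0\}$. By Step 1, $\tilde G_kz_n=(1-B_1)\tilde G_kz_n+B_1\tilde G_kz_n\to0$ strongly, a contradiction.

{\bf Step 4.} Since $\mathcal T$ is linear and positive, $B_{n+j}\le\|B_j\|B_n$, which gives geometric decay. We have $\mathcal T\mathsf B=\mathsf B-1$. Evaluating this identity on $U(s)\phi$ and differentiating at $s=0$ gives \eqref{lyap}.

For (ii), set $[X]_n^2=\E\int_0^\infty\sum_k|B_n^{1/2}G_kX|_2^2\,dt$, and replace $X,Y$ by $0$ after $\tau$. By It\^o's isometry, the seminorm $[\cdot]_n$ of the stochastic convolution equals $[X]_{n+1}$. So $[X]_n\le[Y]_0+[X]_{n+1}$, and $[X]_0\le n[Y]_0+\|B_n\|^{1/2}[X]_0$. Take $n$ as in Step 3.
\end{pf}

\section{Scattering}\label{Ssca}

\subsection{Mass-critical case}

Here $m=0$. We begin with the damped deterministic equation.

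\begin{proposition}\label{Pdet}
Let $Q\in\{\mu,\hat\mu\}$ and $|\phi|_2^2\le M$. The solution of $\p_tu=(A-Q)u+iF(u)$, $u(0)=\phi$, is global and satisfies $\|u\|_{V(\R_+)}\le K_*(M)$. Moreover $S(-t)u(t)$ converges in $L^2$.
\end{proposition}

\begin{pf}
If $Q\equiv0$, this follows from Theorem \ref{Tdet}. In general,
\begin{equation}\label{diss}
 |u(t)|_2^2+2\int_0^t|\sqrt{\Re Q}\,u|_2^2\,ds=|\phi|_2^2 .
\end{equation}
So the interval of existence splits into at most $1+M/\ve^2$ intervals on which $\|\sqrt{\Re Q}\,u\|_{L^2_{t,x}}\le\ve$. We claim that $\|u\|_V\le C(M)$ on each of them if $\ve=\ve(M)$ is small. For $d\ge2$ this follows from Lemmas \ref{Lfree}(ii) and \ref{Lforce}. For $d=1$ it is Lemma \ref{L1d}. This gives global existence and the bound. By Lemma \ref{Ldamp}, $\sup_{t\ge t_0}|u(t)-U_Q(t-t_0)u(t_0)|_2\to0$ as $t_0\to\infty$, and the convergence follows from the last assertion of that lemma.
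\end{pf}

Write the solution of \eqref{eq} as
\begin{equation}\label{mild}
 X(t)=U(t)X_0+i\int_0^tU(t-s)F(X)\,ds+\sum_k\int_0^tU(t-s)G_kX\,d\beta_k .
\end{equation}
Let $\mathcal Y$ be $\cX$ or a Strichartz space. Lemmas \ref{Ldamp}, \ref{Lstoch} and Proposition \ref{Plin}(ii) give, after localization, for every stopping time $\tau$,
\begin{equation}\label{key}
 \E\|X\|^2_{\mathcal Y(0,\tau)}+\E\int_0^\tau|\sigma X|_2^2\,dt\lesssim|X_0|_2^2+\E\|X\|^{2\alpha}_{V(0,\tau)} .
\end{equation}
Fix an orthonormal basis $(\omega_j)_{j\ge1}$ of $L^2$ and put $\|\phi\|_*^2=\sum_j2^{-j}|\la\phi,\omega_j\ra|^2\le|\phi|_2^2$. This norm induces the weak topology on bounded sets.

\begin{lemma}[Weakly small solutions]\label{Lweak}
For every $M$ there are $\eta,K>0$ with the following property. If $|X_0|_2^2\le M$ and $\tau=\inf\{t:\|X(t)\|_*\ge\eta\text{ or }|X(t)|_2^2\ge M\}$, then $\PP(\|X\|_{\cX(0,\tau)}>nK)\le2^{-n}$ for all $n\ge1$.
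\end{lemma}

\begin{pf}
Let $\tau'$ be the minimum of $\tau$ and the first time when $\|X\|_{\cX(0,t)}=K$. Let $\zeta$ be the last term in \eqref{mild}, with integrand cut off at $\tau'$. We claim that, for fixed $K$ and $M$,
\begin{equation}\label{zeta}
 \E\|\zeta\|_{V(\R_+)}^2\to0\quad\text{as }\eta\to0,\text{ uniformly in }X_0 .
\end{equation}
Multiplication by $G_k/w$ is compact from $H^{1/2}$ to $L^2$. So, given $\ve$, there is an orthogonal projection $\Pi$ of finite rank with $|(1-\Pi)G_k\phi|_2\le\ve|w\phi|_{H^{1/2}}$ for all $k$. By Lemma \ref{Lstoch}, the integrands $(1-\Pi)G_kX$ contribute $O(\ve^2K^2)$ to \eqref{zeta}.

The rest of $\zeta$ is a finite sum of terms $\int\xi(s)\Phi(t-s,x)\,d\beta_k(s)$, where
\[
 \Phi=1_{\{t>0\}}U(t)e\in L^q_{t,x},\qquad\xi=1_{[0,\tau']}\la G_kX,e\ra,
\]
and $e$ runs through an orthonormal basis of the range of $\Pi$. We have $\|\xi\|_{L^2}\lesssim K$, and $\|\xi\|_{L^\infty}\to0$ uniformly as $\eta\to0$. Hence $\|\xi\|_{L^q}\to0$ uniformly. By the scalar Burkholder inequality, the $q$-th moment of the $V$ norm of such a term is at most $C\,\E\||\xi|^2*_t|\Phi|^2\|_{L^{q/2}_{t,x}}^{q/2}$. Write $|\Phi|^2=\Phi_1+\Phi_2$, with $\Phi_1$ bounded and compactly supported and $\|\Phi_2\|_{L^{q/2}}\le\ve'$. Young's inequality gives
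\[
 \||\xi|^2*_t|\Phi|^2\|_{L^{q/2}_{t,x}}\le C(\Phi_1)\|\xi\|_{L^q}^2+\ve'\|\xi\|_{L^2}^2 .
\]
Letting $\eta$, then $\ve'$, then $\ve$ tend to $0$ proves \eqref{zeta}.

Compare $X$ with the solution in Proposition \ref{Pdet} for $Q=\mu$ and $\phi=X_0$. Lemma \ref{Llip} gives $\|X\|_{V(0,\tau')}\le K_*(M)+C(K,M)\|\zeta\|_V$, and this norm is also at most $K$. By \eqref{zeta} and \eqref{key}, $\E\|X\|_{\cX(0,\tau')}^2\le C_1(M)$ for $\eta\le\eta(K,M)$, with $C_1$ independent of $K$. Taking $K^2=2C_1$ gives $\PP(\|X\|_{\cX(0,\tau)}\ge K)\le\frac12$. Restart at $\tau'$ and use the strong Markov property.
\end{pf}

Let $u_\phi$ denote the solution in Proposition \ref{Pdet} for $Q=\hat\mu$. The next lemma is a uniform form of one inclusion in the support theorem of \cite{Z}. It uses the rescaling transformation of \cite{BRZ}.

\begin{lemma}[Quiet periods]\label{Lquiet}
For all $M,T,\delta>0$ there is $p>0$ such that, whenever $|X_0|_2^2\le M$,
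\[
 \PP\big(\|X-u_{X_0}\|_{(L^\infty L^2\cap V)(0,T)}\le\delta\big)\ge p .
\]
\end{lemma}

\begin{pf}
Let $u=u_{X_0}$, $W=\sum_kG_k\beta_k$ and $v=e^{-W}X$. By It\^o's product rule, $\p_tv=(A-\hat\mu)v+iF(v)+f+g$, where
\[
 f=-i\big(2\na W\cdot\na v+(\Delta W+\na W\cdot\na W)v\big),\qquad g=i(e^{(\alpha-1)\Re W}-1)F(v).
\]
We work on the event $\max_k\sup_{t\le T}|\beta_k(t)|\le\ve\le1$, which has positive probability. There (H1) gives $\|f\|_{\cL'}\lesssim\ve\|v\|_\cL$ and $\|g\|_{V'}\lesssim\ve\|v\|_V^\alpha$.

By Lemma \ref{Lfree}(iii), $\|u\|_{\cX(0,T)}\le K=K(M,T)$. As long as $\|v\|_{\cX(0,t)}\le K+1$, Lemmas \ref{Lfree}(iii) and \ref{Llip} give $\|v-u\|_{(L^\infty L^2\cap\cX)(0,t)}\le C(M,T)\ve$. For small $\ve$, a continuity argument extends this to $t=T$. Finally, $|X-v|\lesssim\ve|v|$.
\end{pf}

\begin{lemma}[Escape of mass]\label{Lesc}
Let $\mathcal A=\{\phi:|\phi|_2^2\le M,\ \|\phi\|_*\ge\eta\}$. There are $T_0$ and a finite set $\mathcal C\subset\mathcal D$ of unit vectors with the following property. For each $\phi\in\mathcal A$ there is $\psi\in\mathcal C$ such that
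\[
 |u_\phi(T)|_2^2-|\la u_\phi(T),S(T)\psi\ra|^2\le|\phi|_2^2-\eta^2/2\qquad\text{for all }T\ge T_0 .
\]
\end{lemma}

\begin{pf}
The equation, Proposition \ref{Pdet} and \eqref{diss} give, for $t\ge t'\ge0$ and $s\ge0$,
\begin{equation}\label{pers}
 \big|\la u_\phi(t),S(t+s)\psi\ra-\la u_\phi(t'),S(t'+s)\psi\ra\big|\le C(M)\,\theta_\psi(t'+s).
\end{equation}
Put $\Gamma(\phi,\psi,T)=|\phi|_2^2-|u_\phi(T)|_2^2+|\la u_\phi(T),S(T)\psi\ra|^2$.

This is weakly lower semicontinuous in $\phi$. Indeed, let $\phi_n\rightharpoonup\phi$. Then $u_{\phi_n}$ is bounded in $L^\infty L^2\cap\cX$ on $[0,T]$, and $\p_tu_{\phi_n}$ is bounded in $L^{q'}H^{-2}$. By the Aubin--Lions lemma, a subsequence converges in $L^2_{loc}$ and almost everywhere. So the nonlinear terms converge weakly in $V'$, and Duhamel's formula passes to the weak limit at each time. By Lemma \ref{Llip} the limit is $u_\phi$. Now use \eqref{diss}.

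Fix $\phi\in\mathcal A$ and let $\phi_+=\lim S(-t)u_\phi(t)$. As $T\to\infty$, $\Gamma(\phi,\psi,T)$ tends to $|\phi|_2^2-|\phi_+|_2^2+|\la\phi_+,\psi\ra|^2$. The supremum of this limit over unit vectors $\psi\in\mathcal D$ is $|\phi|_2^2\ge\eta^2$. So there are $\psi$ and arbitrarily large $T_\phi$ with $\Gamma(\cdot,\psi,T_\phi)>\frac34\eta^2$ on a weak neighbourhood of $\phi$ in $\mathcal A$. If $T_\phi$ is large enough, \eqref{diss} and \eqref{pers} give $\Gamma(\cdot,\psi,T)\ge\frac12\eta^2$ on this neighbourhood for all $T\ge T_\phi$. Finitely many such neighbourhoods cover the weakly compact set $\mathcal A$.
\end{pf}

\begin{proposition}\label{Ppos}
For every $M$ there are $K,p>0$ such that $\PP(\|X\|_{V(\R_+)}\le K)\ge p$ whenever $|X_0|_2^2\le M$.
\end{proposition}

\begin{pf}
Let $M_1=M+1$. Take $\eta$ from Lemma \ref{Lweak}, and $\mathcal C,T_0$ from Lemma \ref{Lesc}, both with $M_1$ in place of $M$. Set
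\[
 c=\eta^2/2,\qquad J=\lceil4M_1/c\rceil,\qquad\kappa=1/(2J)\le c/8,\qquad p_0=\kappa/M_1 .
\]
Choose $K_1$ so that the probability in Lemma \ref{Lweak} at the level $K_1$ is at most $p_0/4$. The time $T\ge T_0$ will be taken large in terms of all these quantities. Put $\theta=\max_{\psi\in\mathcal C}\theta_\psi(T)$.

Say that $\phi$ has \emph{level} $j$, $0\le j\le J$, if $|\phi|_2^2\le M+2j\kappa$ and there are $\psi_1,\dots,\psi_j\in\mathcal C$ and times $s_1,\dots,s_j\ge T$, at mutual distances at least $T$, such that
\begin{equation}\label{level}
 |\phi|_2^2-\sum_{l\le j}|\la\phi,S(s_l)\psi_l\ra|^2\le M-jc/2 .
\end{equation}
The vectors of level $j$ form an $F_\sigma$ set, and level $0$ means $|\phi|_2^2\le M$. For large $T$, the Gram matrix of the $S(s_l)\psi_l$ has norm at most $2$. The left side of \eqref{level} is then at least $-M_1>M-Jc/2$. So no vector has level $J$.

Let $K_2=K_1+K_*(M_1)+1$. Let $\pi_j$ be the infimum of $\PP(\|X\|_{V(\R_+)}\le(J-j)K_2)$ over initial data of level $j$, with $\inf\emptyset=1$. We show that $\pi_j\ge p'\pi_{j+1}$ for some $p'>0$. Since $\pi_J=1$, this proves the proposition.

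Let $X_0=\phi$ have level $j<J$, and put
\[
 \tau=\inf\{t:\|X(t)\|_*\ge\eta\ \text{ or }\ |X(t)|_2^2\ge|\phi|_2^2+\kappa\}.
\]
By \eqref{mass}, with probability at least $p_0$ the mass never reaches $|\phi|_2^2+\kappa$. The equation gives, for $t\le\tau$,
\[
 \big|\la X(t),S(t+s_l)\psi_l\ra-\la\phi,S(s_l)\psi_l\ra\big|\le C\theta\big(\|X\|_{V(0,\tau)}^\alpha+\|X\|_{\cL(0,\tau)}\big)+|N_l(t)|,
\]
where $N_l$ is a martingale with $\E|N_l(\tau)|^2\lesssim M_1\theta^2$. Hence, for large $T$, there is an $\mathcal F_\tau$-measurable event of probability at least $p_0/2$ on which $\|X\|_{V(0,\tau)}\le K_1$ and one of the following holds:
\begin{itemize}
\item[(a)] $\tau=\infty$;
\item[(b)] $\tau<\infty$, the vector $\phi'=X(\tau)$ satisfies $\|\phi'\|_*\ge\eta$ and $|\phi'|_2^2\le|\phi|_2^2+\kappa$, and the sum in \eqref{level} changes by at most $\kappa$ when $(\phi,s_l)$ is replaced by $(\phi',s_l+\tau)$.
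\end{itemize}

In case (b), Lemma \ref{Lesc} supplies $\psi_{j+1}\in\mathcal C$ for $\phi'$. Consider $u_{\phi'}(T)$, with the times $s_l+\tau+T$ for $l\le j$, and $s_{j+1}=T$. By \eqref{pers}, the sum of the old terms changes by at most another $\kappa$ if $T$ is large. So the left side of \eqref{level}, now with $j+1$ terms, is at most $M-jc/2-c+3\kappa$.

Now apply Lemma \ref{Lquiet}, with $\delta\le1$ small, and the strong Markov property. With conditional probability at least some $p_1>0$, we have $\|X\|_{V(\tau,\tau+T)}\le K_*(M_1)+1$, and replacing $u_{\phi'}(T)$ by $X(\tau+T)$ changes both the mass and the left side of \eqref{level} by at most $\kappa$. Since $4\kappa\le c/2$, the vector $X(\tau+T)$ then has level $j+1$, and $\|X\|_{V(0,\tau+T)}\le K_2$. The Markov property at $\tau+T$ gives $\pi_j\ge\frac12p_0p_1\pi_{j+1}$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{T2} for $m=0$]
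Let $\tau_M=\inf\{t:|X(t)|_2^2>M\}$. Restart the process each time its $V$ norm, counted from the previous restart, reaches $2K$. Proposition \ref{Ppos} gives
\[
 \PP\big(\|X\|^q_{V(0,\tau_M)}>n(2K)^q\big)\le(1-p)^n .
\]
With \eqref{mass} this proves \eqref{tail}; for conservative noise $\tau_M=\infty$. It also shows that the right side of \eqref{key} is finite for $\tau=\tau_M$. Since $\PP(\tau_M=\infty)\to1$ as $M\to\infty$, all Strichartz norms on $\R_+$, and $\int_0^\infty|\sigma X|_2^2\,dt$, are finite a.s.

By \eqref{mild} and Lemmas \ref{Ldamp}, \ref{Lstoch}, $\sup_{t\ge t_0}|X(t)-U(t-t_0)X(t_0)|_2\to0$ in probability as $t_0\to\infty$. By the last assertion of Lemma \ref{Ldamp}, twice this supremum bounds
\[
 \limsup_{t,t'\to\infty}|S(-t)X(t)-S(-t')X(t')|_2 .
\]
The latter does not depend on $t_0$, so it vanishes a.s.
\end{pf}

\subsection{Energy-critical case}

Here $m=1$ and $d\ge3$. Define the local energy
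\[
 \fe(t)=\int\lx^{-7}\big(|\na X|^2+|X|^2+|X|^{2^*}\big)\,dx .
\]

\begin{proposition}\label{Pen}
Let $\tau$ be a bounded stopping time such that, on $[0,\tau]$, $|X|_2^2\le M$ and $H(X)$ is bounded by some constant. Then
\[
 \E H(X(\tau))+\E\int_0^\tau\fe\,dt\le C(M,H(X_0)).
\]
\end{proposition}

\begin{pf}
Put $\Lambda=\E\int_0^\tau\fe\,dt<\infty$ and $\sigma_0^2=\sum_k(\Re G_k)^2\le\sigma^2$. Constants may depend on $M$ and $H(X_0)$, but not on $\tau$. All time integrals are over $[0,\tau]$, and all stochastic integrals below have mean zero. The It\^o formulas are justified by regularization as in Lemma \ref{Lito}, using $X\in CH^1$ and $F(X)\in L^2_{t,x}$.

{\bf Step 1: energy and Morawetz estimates.} By Lemma \ref{Lito} and (H1), the drift of $H(X)$ is $O(\fe)$. So
\begin{equation}\label{en}
 \E H(X(\tau))\lesssim1+\Lambda .
\end{equation}
For $R\ge1$, let $a=(R^2+|x|^2)^{1/2}$ and $\mathcal M(u)=\Im\int u\,\na a\cdot\na\bar u$. The drift of $\mathcal M(X)$ is
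\[
 \int\Big(2\na^2a(\na X,\na\bar X)-\tfrac12\Delta^2a\,|X|^2+\tfrac2d\Delta a\,|X|^{2^*}+\na a\cdot\mathfrak f\,|X|^2\Big)dx,
\]
where the last term combines $-\mu X$ with the It\^o correction, and
\[
 \mathfrak f=\sum_k\Im(G_k\na\bar G_k)=\sum_k(\Im G_k\na\Re G_k-\Re G_k\na\Im G_k).
\]
Since $d\ge3$, we have $\na^2a\ge R^2a^{-3}$, $\Delta a\ge2/a$, and
\[
 -\Delta^2a=(d-1)(d-3)a^{-3}+6(d-3)R^2a^{-5}+15R^4a^{-7}\ge15R^4a^{-7}.
\]
Also $\E|\mathcal M(X(\tau))|+|\mathcal M(X_0)|\lesssim(1+\Lambda)^{1/2}$, by \eqref{en}.

Take $R=1$ first. Integrating by parts in the terms containing $\na\Re G_k$ gives $|\int\na a\cdot\mathfrak f\,|X|^2|\lesssim|\sigma_0X|_2\,\fe^{1/2}$. So $\Lambda\lesssim(1+\Lambda)^{1/2}+\E\int|\sigma_0X|_2\fe^{1/2}dt$, and therefore
\begin{equation}\label{M1}
 \Lambda\le C_0\Big(1+\E\int|\sigma_0X|_2^2\,dt\Big).
\end{equation}
This already finishes the proof for conservative noise. For general $R$, use $|\na a\cdot\mathfrak f|\le|x||\mathfrak f|/R\lesssim R^{-1}\lx^{-7}$ and Hardy's inequality on the ball of radius $R$. This gives, uniformly in $R\ge1$,
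\begin{equation}\label{MR}
 D_R:=\E\iint_{|x|\le R}\Big(|\na X|^2+\frac{|X|^2}{|x|^2}\Big)dx\,dt\lesssim R(1+\Lambda)^{1/2}+\Lambda .
\end{equation}

{\bf Step 2: large amplitudes.} We argue in the spirit of Norris's lemma \cite{No}. By \eqref{mass}, $\E\int\sum_ky_k^2\,dt\le M^2/4$. Moreover
\[
 dy_k=b_k\,dt+2\sum_l\Big(\int\Re G_k\Re G_l\,|X|^2dx\Big)d\beta_l,\qquad b_k=-2\Im\int\bar X\,\na\Re G_k\cdot\na X\,dx,
\]
so that $b_k^2\lesssim\fe$. Apply It\^o's formula to $y_k^2$ and keep only the term $l=k$ of the quadratic variation. Summing over $k$, we obtain
\begin{equation}\label{big}
 \E\int|\sigma_0X|_2^4\,dt\lesssim\sum_k\Big(\E y_k(\tau)^2+\E\int|y_kb_k|\,dt\Big)\lesssim(1+\Lambda)^{1/2}.
\end{equation}

{\bf Step 3: small amplitudes.} We use three parameters: an integer $n\ge1$, a frequency $\nu\ge1$, and $\eta\in(0,1]$. Let $R=4^n$. Among the radii $2^j$, $n\le j<2n$, choose $r$ such that the shell $r\le|x|\le2r$ contributes at most $D_R/n$ to $D_R$. Let $\chi(x)=\varphi(x/r)$. By Cauchy--Schwarz,
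\begin{equation}\label{shell}
 \E\int|\chi X|_2\,|[\chi,A]X|_2\,dt\lesssim(r^2D_R)^{1/2}(r^{-2}D_R/n)^{1/2}=n^{-1/2}D_R .
\end{equation}
Write $P=P_{\le\nu}$ and $z=P\chi X$. Then $dz=((A-\mu)z+g)\,dt+\sum_k(G_kz+h_k)\,d\beta_k$, where
\[
 g=P[\chi,A]X+iP\chi F(X)-[P,\mu]\chi X,\qquad h_k=[P,G_k]\chi X .
\]
The commutators with $P$ have norm $O(\nu^{-1})$ on $L^2$. Also $|\chi X|_{H^1}^2\le C_n\fe$, and by Bernstein's inequality $|P\chi F(X)|_2\le C_n\nu\,\fe^{(d+2)/(2d)}$.

Let $\fq=\la\mathsf Bz,z\ra$, so that $|z|_2^2\le\fq\le C_n\fe$. Let $\Theta$ be smooth and concave, with $\Theta(0)=0$, $\Theta'=1$ on $[0,\eta^2]$ and $\Theta'=0$ on $[2\eta^2,\infty)$. Apply It\^o's formula to $\Theta(\fq)$, use \eqref{lyap}, and discard the term containing $\Theta''\le0$:
\[
 \E\int\Theta'(\fq)|\sigma z|_2^2\,dt\le2\eta^2+C\,\E\int\Big(|\chi X|_2|[\chi,A]X|_2+\nu^{-1}|\chi X|_2^2+\Theta'(\fq)|z|_2|P\chi F(X)|_2\Big)dt .
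\]
Where $\Theta'(\fq)\ne0$, we have $|z|_2\le(2\eta)^{2/d}(C_n\fe)^{(d-2)/(2d)}$. So the last integrand is at most $C_n\nu\eta^{2/d}\fe$. Furthermore $|\sigma(X-z)|_2^2\le(Cr^{-1}+C_n\nu^{-2})\fe$. With \eqref{MR} and \eqref{shell}, we arrive at
\[
 \E\int1_{\{\fq\le\eta^2\}}|\sigma X|_2^2\,dt\le\big(Cn^{-1/2}+C_n\nu^{-1}+C_n\nu\eta^{2/d}\big)\Lambda+C_n(1+\Lambda)^{1/2}.
\]
Choose $n$, then $\nu$, then $\eta$, so that the first bracket is at most $1/(2C_0)$.

{\bf Step 4.} Since $\fq\le C_n\fe$, the set of times with $\fq>\eta^2$ has expected measure $O(\Lambda)$. By Cauchy--Schwarz and \eqref{big}, it contributes $O((1+\Lambda)^{3/4})$ to $\E\int|\sigma_0X|_2^2\,dt$. Now \eqref{M1} gives $\Lambda\le\frac12\Lambda+C(1+\Lambda)^{3/4}$. Hence $\Lambda\le C$, and \eqref{en} completes the proof.
\end{pf}

\begin{pf}[Proof of Theorem \ref{T2} for $m=1$]
Let $\tau_M=\inf\{t:|X(t)|_2^2>M\}$. Apply Proposition \ref{Pen} to the minimum of $T$, $\tau_M$ and the first time when $H(X)\ge\lambda$. Letting $T\to\infty$ gives $\PP(\sup_{t<\tau_M}H(X)>\lambda)\le C/\lambda$, and letting $\lambda\to\infty$ gives $\E\int_0^{\tau_M}\fe\,dt\le C$. By \eqref{mass}, we conclude that
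\[
 \sup_{t\ge0}|X(t)|_{H^1}+\int_0^\infty\fe\,dt<\infty\qquad\text{a.s.}
\]
By (H1), $\|\mu X\|^2_{W^{1,2d/(d+2)}}+\sum_k|G_kX|_{H^1}^2\lesssim\fe$. Proposition \ref{Papr} with $\tau=\infty$ therefore gives $\|X\|_{\cW(\R_+)}<\infty$ a.s., and so $F(X)\in\cN(\R_+)$. The Strichartz estimates and Lemma \ref{Lstoch} give the remaining space-time norms. Finally,
\[
 S(-t)X(t)=X_0+\int_0^tS(-s)(iF(X)-\mu X)\,ds+\sum_k\int_0^tS(-s)G_kX\,d\beta_k .
\]
The first integral converges in $H^1$ by the dual Strichartz estimates. The second is an $H^1$-valued local martingale with finite total quadratic variation, so it converges a.s.
\end{pf}

\section{Appendix}

We complete the proof of Proposition \ref{Pdet} for $d=1$, where \eqref{d2} fails. High frequencies pass through the damping, while low frequencies see it as a Dirichlet condition. We separate the two by pigeonholing a frequency gap, a device used in \cite{B,CKSTT}.

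\begin{lemma}\label{L1d}
Let $d=1$, $Q\in\{\mu,\hat\mu\}$ and $Q\not\equiv0$. For every $M$ there are $\ve,K>0$ with the following property. If $u\in V(I)$ solves $\p_tu=(A-Q)u+iF(u)$ on $I=[0,T]$, $|u(0)|_2^2\le M$ and $\|\sqrt{\Re Q}\,u\|_{L^2_{t,x}}\le\ve$, then $\|u\|_{V(I)}<K$.
\end{lemma}

\begin{pf}
Here $V=L^6_{t,x}$ and $F(u)=|u|^4u$. Let $L=L(2\sqrt M)$ be as in Lemma \ref{Lforce}, and $K=3L+1$. If the lemma fails, then after shortening the intervals there is a sequence of solutions with $\|u\|_V=K$ and $\ve\to0$. By Lemma \ref{Ldamp}, $\|u\|_\cL\lesssim1$. We omit the index, and write $y\approx y'$ if $\|y-y'\|_V\to0$.

{\bf Step 1: the gap.} For any sequence $\nu_j$ increasing to infinity, interpolation between $L^2$ and $L^\infty$ gives $\sum_j\|(P_{\le\nu_{j+1}}-P_{\le\nu_j})u\|_V^6\lesssim\|u\|_V^6$. Let $R=\log(1/\ve)$. The number of adjacent bands of ratio $R^3$ in $[\ve,1]$ tends to infinity. So there is $\lambda$ with $\ve\le\lambda/R^2$, $\lambda R\le1$ and
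\[
 u\approx\ell+b,\qquad\ell=P_{\le\lambda/R^2}u,\quad b=P_{>\lambda R}u .
\]
By Bernstein's inequality, $1_{\{|x|\le1\}}\ell\approx0$.

For $h=\chi_0P_{\le\nu}\phi$ and $1<p<\infty$, Bernstein's inequality also gives $\|h-h(\cdot-y)\|_{L^p}\lesssim(\nu|y|+(\nu|y|)^{1/p})\|\phi\|_{L^p}$. Hence $P_{>\nu'}\chi_0P_{\le\nu}$ has norm $O((\nu/\nu')^{1/p})$ on $L^p$ for $\nu'\ge\nu$. Put $a^\pm_\nu=P_{\le\nu}\cJ_\pm u$ and $b_\nu=P_{>\nu}u$. The last bound and its dual give
\begin{equation}\label{app}
 a^\pm_{\lambda/R}\approx a^\pm_\lambda\approx\cJ_\pm\ell,\qquad b_\lambda\approx b .
\end{equation}

{\bf Step 2: bilinear estimates.} Let $\|y\|_{\mathcal V}$ be the sum of $\|y\|_{L^\infty L^2}$ and the $2$-variation of $S(-t)y(t)$ in $L^2$. By \eqref{J} and the duals of \eqref{odd} and \eqref{hi}, applied on subintervals, for $\ve\le\nu\le1$,
\begin{equation}\label{forc}
 \Big\|\int_0^tS(t-s)P_{\le\nu}f_\pm\,ds\Big\|_{\mathcal V}\lesssim\nu^{1/2},\qquad
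 \Big\|\int_0^tS(t-s)P_{>\nu}(Qu)\,ds\Big\|_{\mathcal V}\lesssim\ve\nu^{-1/2}\le\ve^{1/2}.
\end{equation}
With the dual Strichartz estimate for $F(u)$, this shows that $a^\pm_\nu$ and $b_\nu$ are bounded in $\mathcal V$.

Let $y,y'$ be free waves of unit mass with frequencies $|\xi|\le2\nu$ and $|\xi|\ge\nu'\ge4\nu$. Plancherel's theorem gives $\|yy'\|_{L^2_{t,x}}\lesssim\nu'^{-1/2}$, and the Bernstein and Strichartz inequalities give $\|yy'\|_{L^6_{t,x}}\lesssim\nu^{1/2}$. So $\|yy'\|_{L^3_{t,x}}\lesssim(\nu/\nu')^{1/4}$. For $p>2$, continuous functions in $\mathcal V$ belong to the atomic space $U^p$ built on free waves \cite[Section 2]{HHK}. Hence this estimate and the Strichartz estimate in $V$ extend to them. In particular,
\begin{equation}\label{bil}
 \|yb\|_{L^3_{t,x}}\lesssim R^{-1/4}\|y\|_{\mathcal V}\quad\text{if $y$ has frequencies }|\xi|\le2\lambda .
\end{equation}
Since $|\ell|\le|\cJ_+\ell|+|\cJ_-\ell|$ for $|x|\ge1$, \eqref{app} and \eqref{bil} give $\|\ell b\|_{L^3_{t,x}}\to0$. Therefore
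\[
 \|F(u)-F(\ell)-F(b)\|_{V'}\to0 .
\]

{\bf Step 3: decoupling.} Call a forcing term \emph{negligible} if its Duhamel integral tends to $0$ in $V$. By \eqref{forc}, $P_{\le\lambda}f_\pm$ and $P_{>\lambda}(Qu)$ are negligible. So are $P_{\le\lambda}F(b)$ and $P_{\le\lambda}\cJ_\pm F(b)$. Indeed, pairing them with free waves and using \eqref{bil} shows that their Duhamel integrals tend to $0$ in $L^\infty L^2$. These integrals are bounded in $L^5_tL^{10}_x$, and we interpolate.

Since $F$ is a polynomial of degree five, $P_{>\lambda}F(\ell)=0$ and $P_{\le\lambda}F(a^\pm_{\lambda/R})=F(a^\pm_{\lambda/R})$ for large $R$. Also $\cJ_\pm F(\ell)=F(\cJ_\pm\ell)$ for $|x|\ge1$. With \eqref{app}, it follows that
\[
 P_{>\lambda}F(u)-F(b_\lambda)\qquad\text{and}\qquad P_{\le\lambda}\cJ_\pm F(u)-F(a^\pm_\lambda)
\]
are negligible. Thus each of $b_\lambda$, $a_\lambda^+$, $a_\lambda^-$ solves $\p_ty=Ay+iF(y)$ up to a negligible term, with initial datum of norm at most $2\sqrt M$. By Lemma \ref{Lforce}, each eventually has $V$ norm at most $L$. Then
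\[
 K=\|u\|_V\le\|a^+_\lambda\|_V+\|a^-_\lambda\|_V+\|b_\lambda\|_V+o(1)\le3L+o(1),
\]
a contradiction.
\end{pf}

\begin{thebibliography}{99}\small
\bibitem{An} T. And\^o, On hyponormal operators, Proc. Amer. Math. Soc. 14 (1963).
\bibitem{BRZ} V. Barbu, M. R\"ockner, D. Zhang, Stochastic nonlinear Schr\"odinger equations with linear multiplicative noise: rescaling approach, J. Nonlinear Sci. 24 (2014); Stochastic nonlinear Schr\"odinger equations, Nonlinear Anal. 136 (2016).
\bibitem{BG} A. Barchielli, M. Gregoratti, Quantum Trajectories and Measurements in Continuous Time, Springer, 2009.
\bibitem{BD} A. de Bouard, A. Debussche, A stochastic nonlinear Schr\"odinger equation with multiplicative noise, Comm. Math. Phys. 205 (1999); The stochastic nonlinear Schr\"odinger equation in $H^1$, Stochastic Anal. Appl. 21 (2003).
\bibitem{B} J. Bourgain, Global wellposedness of defocusing critical nonlinear Schr\"odinger equation in the radial case, J. Amer. Math. Soc. 12 (1999).
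\bibitem{BM} Z. Brze\'zniak, A. Millet, On the stochastic Strichartz estimates and the stochastic nonlinear Schr\"odinger equation on a compact Riemannian manifold, Potential Anal. 41 (2014).
\bibitem{CW} T. Cazenave, F. Weissler, The Cauchy problem for the critical nonlinear Schr\"odinger equation in $H^s$, Nonlinear Anal. 14 (1990).
\bibitem{CK} M. Christ, A. Kiselev, Maximal functions associated to filtrations, J. Funct. Anal. 179 (2001).
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$, Ann. of Math. 167 (2008).
\bibitem{Da} E. B. Davies, Quantum Theory of Open Systems, Academic Press, 1976.
\bibitem{D} B. Dodson, Global well-posedness and scattering for the defocusing, $L^2$-critical nonlinear Schr\"odinger equation when $d\ge3$, J. Amer. Math. Soc. 25 (2012); when $d=1$, Amer. J. Math. 138 (2016); when $d=2$, Duke Math. J. 165 (2016).
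\bibitem{FFFS} M. Falconi, J. Faupin, J. Fr\"ohlich, B. Schubnel, Scattering theory for Lindblad master equations, arXiv:1602.04045.
\bibitem{FX} C. Fan, W. Xu, Global well-posedness for the defocussing mass-critical stochastic nonlinear Schr\"odinger equation on $\R$ at $L^2$ regularity, Anal. PDE 14 (2021).
\bibitem{FXZ} C. Fan, W. Xu, Z. Zhao, Long time behavior of stochastic NLS with a small multiplicative noise, arXiv:2111.07212.
\bibitem{FZ} C. Fan, Z. Zhao, On long time behavior for stochastic nonlinear Schr\"odinger equations with a multiplicative noise, Int. Math. Res. Not. (2024).
\bibitem{HHK} M. Hadac, S. Herr, H. Koch, Well-posedness and scattering for the KP-II equation in a critical space, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009).
\bibitem{HS} E. Hausenblas, J. Seidler, A note on maximal inequality for stochastic convolutions, Czechoslovak Math. J. 51 (2001).
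\bibitem{HRZ} S. Herr, M. R\"ockner, D. Zhang, Scattering for stochastic nonlinear Schr\"odinger equations, Comm. Math. Phys. 368 (2019).
\bibitem{Ho} F. Hornung, The nonlinear stochastic Schr\"odinger equation via stochastic Strichartz estimates, J. Evol. Equ. 18 (2018).
\bibitem{KT} M. Keel, T. Tao, Endpoint Strichartz estimates, Amer. J. Math. 120 (1998).
\bibitem{KPV} C. Kenig, G. Ponce, L. Vega, Small solutions to nonlinear Schr\"odinger equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 10 (1993).
\bibitem{KV} R. Killip, M. Visan, Nonlinear Schr\"odinger equations at critical regularity, Clay Math. Proc. 17 (2013).
\bibitem{LS} J. Lin, W. Strauss, Decay and scattering of solutions of a nonlinear Schr\"odinger equation, J. Funct. Anal. 30 (1978).
\bibitem{LXYZ} B. Liu, F. Xu, B. Yang, L. Zhang, Global well-posedness and scattering for energy-critical Schr\"odinger equations with conservative Marcus noise, arXiv:2609.37534.
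\bibitem{MR} A. Millet, S. Roudenko, The energy-critical stochastic nonlinear Schr\"odinger equation: well-posedness and blow-up, arXiv:2604.14852.
\bibitem{No} J. Norris, Simplified Malliavin calculus, S\'eminaire de Probabilit\'es XX, Springer, 1986.
\bibitem{OO} T. Oh, M. Okamoto, On the stochastic nonlinear Schr\"odinger equations at critical regularities, Stoch. Partial Differ. Equ. Anal. Comput. 8 (2020).
\bibitem{Oz} T. Ozawa, Remarks on proofs of conservation laws for nonlinear Schr\"odinger equations, Calc. Var. Partial Differential Equations 25 (2006).
\bibitem{RV} E. Ryckman, M. Visan, Global well-posedness and scattering for the defocusing energy-critical nonlinear Schr\"odinger equation in $\R^{1+4}$, Amer. J. Math. 129 (2007).
\bibitem{SW} M. Sauerbrey, J. van Winden, The Schr\"odinger equation with fluctuating nonlinearity in the energy space, arXiv:2609.10417.
\bibitem{TV} T. Tao, M. Visan, Stability of energy-critical nonlinear Schr\"odinger equations in high dimensions, Electron. J. Differential Equations (2005), No. 118.
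\bibitem{TVZ} T. Tao, M. Visan, X. Zhang, The nonlinear Schr\"odinger equation with combined power-type nonlinearities, Comm. Partial Differential Equations 32 (2007).
\bibitem{V} M. Visan, The defocusing energy-critical nonlinear Schr\"odinger equation in higher dimensions, Duke Math. J. 138 (2007).
\bibitem{Z} D. Zhang, Stochastic nonlinear Schr\"odinger equations in the defocusing mass and energy critical cases, Ann. Appl. Probab. 33 (2023), 3652--3705; arXiv:1811.00167.
\end{thebibliography}

\end{document}
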